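\documentclass[hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem*{answer}{Answer}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{A Short Proof of the Classification of Infinite Hat Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each member of a group of logicians wears a coloured hat, inspects finitely many of the other hats and hands in a short list of colours. When can they be sure that somebody lists the colour of their own hat? Lietz and Winkel answered this for all numbers of logicians, colours and guesses, in terms of the free subset property.

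We give a short and elementary proof of their theorem. In the main case, winning strategies come from one induction on the number of colours, in which an infinite row of logicians acts as a single player of a smaller game. Losing colourings come from a closure argument that works for any number of logicians. We also recover the classification of hat games on partial orders.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

In a hat problem, a team of players tries to name the colours of their own hats after seeing only those of others. Many such puzzles are collected in \cite{HT}. Lietz and Winkel \cite{LW} studied a version in which each player may choose which hats to inspect, but has to stop after finitely many, and in which one correct player is enough. We begin with their definitions. We work in $\mathrm{ZFC}$ and need only Zorn's lemma, basic cardinal arithmetic and product measures.

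\begin{definition}
Let $\lambda,\kappa\geq1$ and $\gamma\geq2$ be cardinals. The \emph{$(\lambda,\kappa,\gamma)$-hat game} has one logician for each $\alpha<\lambda$, and a \emph{colouring} is a function $h\colon\lambda\to\kappa$. A \emph{strategy} is a sequence of continuous functions
\[f_\alpha\colon\kappa^{\lambda\setminus\{\alpha\}}\to[\kappa]^{<\gamma}\qquad(\alpha<\lambda),\]
where $\kappa$ and $[\kappa]^{<\gamma}$ are discrete. We write $f_\alpha(h)$ for $f_\alpha(h\res(\lambda\setminus\{\alpha\}))$ and call it the \emph{guess} of $\alpha$. Logician $\alpha$ is \emph{right} if $h(\alpha)\in f_\alpha(h)$. The game is \emph{winning} if some strategy makes at least one logician right for every colouring, and \emph{losing} otherwise.
\end{definition}

A winning game stays winning if logicians are added, as they can be ignored. It also stays winning if colours are removed, as they can be struck from all guesses. We use both facts freely.

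\begin{definition}
Let $\kappa,\gamma$ be infinite cardinals and let $\mathcal F$ be a family of finitary functions $\varphi\colon\kappa^{n_\varphi}\to[\kappa]^{<\gamma}$. A set $A\subseteq\kappa$ is \emph{mutually $\mathcal F$-independent} if $a\notin\varphi(\vec c\,)$ whenever $a\in A$, $\varphi\in\mathcal F$ and $\vec c\in(A\setminus\{a\})^{n_\varphi}$. The cardinal $\kappa$ has the \emph{$\gamma$-MInA} if every countable such family has a countably infinite mutually independent set. It is \emph{strongly MInA} if it has the $\gamma$-MInA for all infinite $\gamma<\kappa$.
\end{definition}

Our aim is a simpler proof of the main theorem of \cite{LW}. Here $\gamma^{+n}$ is the $n$-th cardinal successor of $\gamma$.

\begin{theorem}[Lietz--Winkel]\label{thm:main}
The $(\lambda,\kappa,\gamma)$-hat game is losing if and only if one of the following holds:
\begin{enumerate}
\item $\lambda$ and $\gamma$ are finite and $\kappa\geq\lambda(\gamma-1)+1$;
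\item $\lambda$ is finite, $\gamma$ is infinite and $\kappa\geq\gamma^{+(\lambda-1)}$;
\item $\lambda$ is infinite, $\gamma$ is finite and $\kappa$ is infinite;
\item $\lambda$ and $\gamma$ are infinite, there is a strongly MInA cardinal greater than $\gamma$, and $\kappa$ is at least the first such cardinal.
\end{enumerate}
\end{theorem}

The first two cases are classical in the language of coverings of products. Case (i) is \cite[Proposition 2.4]{Dou}, and (ii) is a theorem of Kuratowski \cite{Kur}. We include the usual proofs.

The difficulty lies in (iv). The MInA is a form of the free subset property, studied by Devlin \cite{Dev} and Koepke \cite{Koe}; for the combinatorics of the least cardinal with this property see \cite[Section 1]{Koe}. Dougherty \cite[Theorem 3.3]{Dou} characterised the property by open coverings of $\kappa^\omega$ whose $n$-th member is small on every line in the $n$-th direction. Such coverings are close relatives of strategies for $\omega$ logicians, and he also studies clopen ones. None of these results is used below.

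Our proof differs from that of \cite{LW} in two places.
\begin{itemize}
\item To show that the losing threshold is strongly MInA, \cite{LW} passes to a game with restricted vision and a second notion of independence. It proves the two notions equivalent by an argument of Koepke, and needs lemmas for merging countably many strategies in each kind of game. We replace all of this by one strategy in the original game (Lemma \ref{lem:rows}). The idea of treating a position in a list as a hat colour is taken from \cite[Lemma 5.8]{LW}, and that of reading a stopping time off other hats from \cite[Lemma 3.2]{LW}. What removes the detour is that our auxiliary colour belongs to a whole row and depends on that row alone, so that everybody outside the row can see it.
\item For uncountable $\lambda$, \cite{LW} first converts continuous functions into terminating query procedures, and then builds a closed set of logicians separately for (iii) and for (iv). We work with continuity directly, and Lemma \ref{lem:local} serves both cases. Its proof is a compatibility argument familiar from results on the dependence of continuous functions on few coordinates; a similar step occurs inside \cite[Proposition 4.1]{LW}. We keep from \cite{LW} the random colourings, the plan of colouring a countable set of logicians injectively from an independent set, and the exhaustion in Lemma \ref{lem:zorn}.
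\end{itemize}

A variant of the first step gives the other classification in \cite{LW}. For a non-empty partial order $\mathbb P$, the \emph{$(\mathbb P,\kappa,\gamma)$-hat game} is the game with set of logicians $\mathbb P$ in which $f_p$ may depend only on the hats of those $q>p$.

\begin{theorem}[Lietz--Winkel]\label{thm:po}
The $(\mathbb P,\kappa,\gamma)$-hat game is winning if and only if
\begin{enumerate}
\item $\kappa<\gamma$, or
\item $\mathbb P$ has an infinite increasing sequence, $\gamma$ is infinite and $(\gamma,\kappa]$ contains no strongly MInA cardinal.
\end{enumerate}
\end{theorem}

Section \ref{sec:small} treats the classical cases, and Section \ref{sec:large} constructs the winning strategies for (iv). In Section \ref{sec:proof} we construct losing colourings and complete the proof of Theorem \ref{thm:main}. Section \ref{sec:po} proves Theorem \ref{thm:po} and is not needed for Theorem \ref{thm:main}.

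\section{Hat Games with Small Losing Threshold}\label{sec:small}

\subsection{Boundedly many guesses}

\begin{lemma}\label{lem:random}
Let $\gamma$ be finite and $\lambda\leq\omega$. If there are positive integers $k_\alpha\leq\kappa$ with $\sum_{\alpha<\lambda}(\gamma-1)/k_\alpha<1$, then the $(\lambda,\kappa,\gamma)$-hat game is losing.
\end{lemma}

\begin{proof}
Fix a strategy and choose the colours $h(\alpha)<k_\alpha$ uniformly and independently. The event that $\alpha$ is right is open, hence measurable. As $f_\alpha$ ignores $h(\alpha)$, its probability is at most $(\gamma-1)/k_\alpha$. So with positive probability nobody is right.
\end{proof}

\begin{question}\label{q:finite}
Let $\lambda$ and $\gamma$ be finite. For which $\kappa$ is the $(\lambda,\kappa,\gamma)$-hat game winning?
\end{question}

\begin{answer}
Exactly for $\kappa\leq\lambda(\gamma-1)$.
\end{answer}

\begin{proof}
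For such $\kappa$, cover $\mathbb Z/\kappa$ by sets $S_\alpha$, $\alpha<\lambda$, of size at most $\gamma-1$. Logician $\alpha$ lists those colours for their own hat which would put the sum of all colours into $S_\alpha$. This wins. For larger $\kappa$, apply Lemma \ref{lem:random} with $k_\alpha=\lambda(\gamma-1)+1$.
\end{proof}

\subsection{Finitely many logicians, infinite $\gamma$}

\begin{question}\label{q:kuratowski}
Let $n<\omega$ and let $\gamma$ be infinite. For which $\kappa$ is the $(n+1,\kappa,\gamma)$-hat game winning?
\end{question}

\begin{answer}
Exactly for $\kappa<\gamma^{+n}$.
\end{answer}

\begin{proof}
We find a winning strategy for $\kappa<\gamma^{+n}$ by induction on $n$. For $n=0$, guess every colour. Let $n>0$. Each $c<\kappa$ satisfies $|c+1|<\gamma^{+(n-1)}$, so for each $c$ and each team of $n$ logicians we can fix a winning strategy with colours in $c+1$. Every logician finds the largest pair $(h(j),j)$, in lexicographic order, among the other logicians $j$. They then follow the strategy fixed for $c=h(j)$ and the team of everyone but $j$. If $j$ has the largest pair overall, then all the others follow the same strategy and have colours at most $h(j)$, so one of them is right.

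Now let $\kappa\geq\gamma^{+n}$ and fix a strategy. We choose $h(i)<\gamma^{+i}$ for $i=n,\dots,0$ in this order, so that $i$ is wrong whatever the remaining choices are. If $i>0$, the remaining choices can be made in at most $\gamma^{+(i-1)}$ ways, so the possible guesses of $i$ cover at most $\gamma^{+(i-1)}$ colours. If $i=0$, there is one possible guess, of size less than $\gamma$. Either way, some colour below $\gamma^{+i}$ is left over.
\end{proof}

\section{Hat Games with Large Losing Threshold}\label{sec:large}

A failure of the $\delta$-MInA means that in every infinite row of hats, some hat lies in a list of length $\delta$ computed from finitely many others. We regard its position in that list as the colour of the row.

\begin{lemma}\label{lem:rows}
Let $\kappa,\gamma,\delta$ be infinite. If $\kappa$ does not have the $\delta$-MInA and the $(\omega,\delta,\gamma)$-hat game is winning, then the $(\omega,\kappa,\gamma)$-hat game is winning.
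\end{lemma}

\begin{proof}
Let the countable family $\mathcal F$ witness the failure of the $\delta$-MInA. For finite $s\subseteq\kappa$, let $F(s)$ be the union of $s$ and all values of members of $\mathcal F$ at arguments from $s$. Then $F$ is monotone and $|F(s)|\leq\delta$. Fix $e_s\colon\delta\to\kappa$ whose range includes $F(s)$.

For $x\in\kappa^\omega$ and $i<N<\omega$, put $x[N,i]=\{x_j\mid j<N,\ j\neq i\}$. Every $x$ satisfies $x_i\in F(x[N,i])$ for some $i<N$: either $x$ repeats a colour, or its range is infinite and so is not mutually $\mathcal F$-independent. Let $(N(x),i(x),\xi(x))$ be the lexicographically least triple $(N,i,\xi)$ with $i<N$ and
\[x_i=e_{x[N,i]}(\xi)\in F(x[N,i]).\]
The triple is determined by the first $N(x)$ terms of $x$, so it is a continuous function of $x$. Write $x^{-i}$ for $x$ with its $i$-th term deleted. The first $N$ terms of $x^{-i}$ form a subsequence of the first $N+1$ terms of $x$, and $F$ is monotone. Hence
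\begin{equation}\label{eq:bound}
N(x)\leq N(x^{-i})+1\qquad\text{for all }i<\omega.
\end{equation}

Index the logicians by $\omega\times\omega$, and let $x^n\in\kappa^\omega$ be the sequence of colours in row $n$. Let $\langle g_n\mid n<\omega\rangle$ win the $(\omega,\delta,\gamma)$-hat game. The set
\[L_n=g_n\bigl(\langle\xi(x^m)\mid m\neq n\rangle\bigr)\in[\delta]^{<\gamma}\]
is a continuous function of the hats outside row $n$. Writing $x=x^n$, we let logician $(n,i)$ guess
\[\bigl\{e_{x[N,i]}(\xi)\bigm|\xi\in L_n,\ i<N\leq N(x^{-i})+1\bigr\}.\]
This is a finite union of sets of size less than $\gamma$, and it does not depend on $x_i$. It is continuous, because finitely many hats determine $L_n$ and $N(x^{-i})$, and finitely many more then determine the guess.

By the choice of the $g_n$, some row satisfies $\xi(x^n)\in L_n$. By \eqref{eq:bound}, logician $(n,i(x^n))$ is right.
\end{proof}

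\begin{proposition}\label{prop:win}
If $\gamma$ is infinite and $(\gamma,\kappa]$ contains no strongly MInA cardinal, then the $(\omega,\kappa,\gamma)$-hat game is winning.
\end{proposition}

\begin{proof}
We use induction on $\kappa$. If $\kappa\leq\gamma$, two logicians suffice by the answer to Question \ref{q:kuratowski}. If $\kappa>\gamma$, then $\kappa$ is not strongly MInA, so it fails the $\delta$-MInA for some infinite $\delta<\kappa$. The $(\omega,\delta,\gamma)$-hat game is winning by induction, and Lemma \ref{lem:rows} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Arbitrarily many logicians}

A \emph{partial colouring} is a function from a set of logicians to $\kappa$. Given a strategy, call a partial colouring $u$ \emph{fatal} if every logician in $\dom u$ is wrong for every colouring that extends $u$. The following is essentially \cite[Lemma 4.2]{LW}.

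\begin{lemma}\label{lem:zorn}
Fix $\kappa$ and $\gamma$. Suppose that for all $\lambda\geq1$, every strategy for the $(\lambda,\kappa,\gamma)$-hat game has a non-empty fatal partial colouring. Then all these games are losing.
\end{lemma}

\begin{proof}
Fix a strategy. A union of a chain of fatal partial colourings is fatal, so there is a maximal one, $u$. If some logicians lie outside $\dom u$, then substituting $u$ into their functions gives a strategy for them alone. This strategy has a non-empty fatal $u'$, and $u\cup u'$ contradicts maximality. So $u$ is a colouring for which nobody is right.
\end{proof}

Now fix a strategy $\langle f_\alpha\mid\alpha<\lambda\rangle$. A partial colouring $p$ \emph{decides} $\alpha$ if $f_\alpha$ is constant on the colourings that extend $p$. By continuity, every colouring extends a finite $p$ that decides $\alpha$ and has $\alpha\notin\dom p$. So for each $\alpha$ and each finite partial colouring $r$ we can choose a finite $q(\alpha,r)\supseteq r$ that decides $\alpha$. Let $v(\alpha,r)$ be the guess it decides.

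For $C\subseteq\kappa$, let $Z(C)$ be the least set of logicians that contains $0$ and includes $\dom q(\alpha,r)$ whenever $\alpha\in Z(C)$ and $r$ is a finite partial function from $Z(C)$ to $C$.

\begin{lemma}\label{lem:local}
Let $\alpha\in Z(C)$, and let $h$ be a colouring that maps $Z(C)\setminus\{\alpha\}$ into $C$. Then $f_\alpha(h)=v(\alpha,r)$ for all sufficiently large finite $r\subseteq h\res(Z(C)\setminus\{\alpha\})$.
\end{lemma}

\begin{proof}
Take a finite $p\subseteq h$ that decides $\alpha$, with $\alpha\notin\dom p$. Let $r$ be finite with $p\res Z(C)\subseteq r\subseteq h\res(Z(C)\setminus\{\alpha\})$. Then $q(\alpha,r)$ extends $p\res Z(C)$ and has its domain inside $Z(C)$. So some colouring extends both $q(\alpha,r)$ and $p$, and the two decide the same guess.
\end{proof}

As with any closure under countably many operations, $Z(C)$ can be described by terms.

\begin{lemma}\label{lem:terms}
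If $C$ is countable, so is $Z(C)$. For any $C$, the set $Z(C)$ is the union of the $Z(s)$ for finite $s\subseteq C$. Moreover, there is a countable family $\mathcal F$ of finitary functions from $\kappa$ to $[\kappa]^{<\gamma}$ such that for every $C$, every $\alpha\in Z(C)$ and every finite partial function $r$ from $Z(C)$ to $C$, the set $v(\alpha,r)$ is a value of a member of $\mathcal F$ at arguments from $C$.
\end{lemma}

\begin{proof}
Define \emph{terms} in countably many variables, which range over colours, as follows. The constant $0$ is a term. If $t_0,\dots,t_m$ are terms, $z_1,\dots,z_m$ are variables and $k<\omega$, then
\[\text{the $k$-th element of }\dom q\bigl(t_0,\{(t_1,z_1),\dots,(t_m,z_m)\}\bigr)\]
is a term, with value $0$ where this is undefined. There are countably many terms, each has finitely many variables, and $Z(C)$ is the set of their values at arguments from $C$. This gives the first two claims. For the third, let $\mathcal F$ consist of the functions given by the expressions $v(t_0,\{(t_1,z_1),\dots,(t_m,z_m)\})$, with value $\emptyset$ where undefined.
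\end{proof}

\subsection{Losing colourings}

\begin{proposition}\label{prop:lose}
The $(\lambda,\kappa,\gamma)$-hat game is losing for every $\lambda\geq1$ if either
\begin{enumerate}
\item $\gamma$ is finite and $\kappa=\omega$, or
\item $\gamma$ is infinite and $\kappa$ has the $\gamma$-MInA.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:zorn}, it suffices to find a non-empty fatal partial colouring for a given strategy.

(i) The set $Y=Z(\omega)$ is countable and non-empty. By Lemma \ref{lem:local}, the guesses of its members depend only on $h\res Y$, so they form a strategy for $Y$ alone. Enumerate $Y$ in order type at most $\omega$ and apply Lemma \ref{lem:random} with $k_n=2^{n+1}\gamma$. We get $u\colon Y\to\omega$ for which all members of $Y$ are wrong, and this $u$ is fatal.

(ii) Take $\mathcal F$ from Lemma \ref{lem:terms} and a countably infinite mutually $\mathcal F$-independent set $A$. The set $Y=Z(A)$ is countable and non-empty. Each $\alpha\in Y$ lies in $Z(s)$ for some finite $s\subseteq A$, and hence in $Z(A\setminus\{a\})$ for all but finitely many $a\in A$. Choosing values one at a time, we obtain an injection $u\colon Y\to A$ with
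\[\alpha\in Z(A\setminus\{u(\alpha)\})\qquad\text{for all }\alpha\in Y.\]
Let $h$ extend $u$, let $\alpha\in Y$ and put $C=A\setminus\{u(\alpha)\}$. Since $Z(C)\subseteq Y$ and $u$ is injective, $h$ maps $Z(C)\setminus\{\alpha\}$ into $C$. By Lemmas \ref{lem:local} and \ref{lem:terms}, $f_\alpha(h)$ is a value of a member of $\mathcal F$ at arguments from $C$. By independence it does not contain $u(\alpha)$. So $u$ is fatal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For finite $\lambda$, see the answers to Questions \ref{q:finite} and \ref{q:kuratowski}. Let $\lambda$ be infinite.

Suppose $\gamma$ is finite. If $\kappa$ is finite, then $\kappa$ of the logicians can win by the answer to Question \ref{q:finite}. If $\kappa$ is infinite, the game is losing by Proposition \ref{prop:lose}(i).

Suppose $\gamma$ is infinite. If $(\gamma,\kappa]$ contains no strongly MInA cardinal, the game is winning by Proposition \ref{prop:win}. If it contains one, say $\mu$, then $\mu$ has the $\gamma$-MInA. By Proposition \ref{prop:lose}(ii), the game is already losing with $\mu$ colours.
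\end{proof}

\section{Hat Games with Restrictions}\label{sec:po}

\subsection{Logicians in a line}

To adapt Lemma \ref{lem:rows} to the order $(\omega,\leq)$, we need a hat that is generated by \emph{later} hats. The next lemma plays the role of \cite[Lemma 5.6]{LW}. As in that proof, the idea of choosing minimal elements is Koepke's \cite{Koe}.

\begin{lemma}\label{lem:forward}
Let $\kappa,\delta$ be infinite, and suppose $\kappa$ does not have the $\delta$-MInA. Then there is $F\colon[\kappa]^{<\omega}\to[\kappa]^{\leq\delta}$ such that every $x\in\kappa^\omega$ satisfies $x_i\in F(\{x_j\mid i<j<N\})$ for some $i<N<\omega$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ witness the failure. Equip $\kappa$ with the following finitary operations, each taking the value $0$ where undefined.
\begin{itemize}
\item[(a)] For $\varphi\in\mathcal F$ and $\xi<\delta$, the operation that sends $\vec z$ to the $\xi$-th element of $\varphi(\vec z\,)$.
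\item[(b)] For $\varphi\in\mathcal F$ and a set $J$ of its argument places, operations that take $y$ and $(z_j)_{j\notin J}$ to the entries of one chosen tuple $(z_j)_{j\in J}$ of ordinals below $y$ with $y\in\varphi(\vec z\,)$.
\end{itemize}
There are at most $\delta$ operations. Let $F(s)$ be the closure of $s$ under them.

Suppose that $x$ is a counterexample, and let $H_n$ be the closure of $\{x_m\mid m\geq n\}$. Then $x_n\in H_n\setminus H_{n+1}$, so we may put $y_n=\min(H_n\setminus H_{n+1})$. The $y_n$ are distinct, so they have an increasing subsequence, with range $A$ say. As $A$ is not mutually $\mathcal F$-independent, we have $y_n\in\varphi(\vec z\,)$ for some $y_n\in A$, $\varphi\in\mathcal F$ and $\vec z$ from $A\setminus\{y_n\}$.

The entries of $\vec z$ above $y_n$ lie in $H_{n+1}\subseteq H_n$. By (b), the other entries can be replaced by ordinals in $H_n$ below $y_n$ while keeping $y_n\in\varphi(\vec z\,)$. By minimality of $y_n$, these ordinals lie in $H_{n+1}$ too. Now (a) gives $y_n\in H_{n+1}$, a contradiction.
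\end{proof}

\begin{lemma}\label{lem:line}
Lemma \ref{lem:rows} also holds for the games on $(\omega,\leq)$.
\end{lemma}

\begin{proof}
Take $F$ from Lemma \ref{lem:forward}, and fix $e_s\colon\delta\to\kappa$ whose range includes $F(s)$. For a colouring $x$, write $x(i,N)=\{x_j\mid i<j<N\}$. For $m<\omega$, let $(N_m,i_m,\xi_m)$ be the lexicographically least triple $(N,i,\xi)$ with $m\leq i<N$ and $x_i=e_{x(i,N)}(\xi)$. It exists by Lemma \ref{lem:forward} applied to $(x_j)_{j\geq m}$, and $N_m$ is non-decreasing in $m$. Put $m'=i_m+1$ and
\[z^m=\langle\xi_m,\xi_{m'},\xi_{m''},\dots\rangle\in\delta^\omega.\]
Both $N_m$ and $z^m$ are continuous functions of $(x_j)_{j\geq m}$.

Let $\langle g_k\mid k<\omega\rangle$ win the game on $(\omega,\leq)$ with $\delta$ colours, where $g_k$ is applied to the sequence of hats after position $k$. Logician $i$ guesses
\[\bigl\{e_{x(i,N)}(\xi)\bigm| k\leq i,\ \xi\in g_k(z^{i+1}),\ i<N\leq N_{i+1}\bigr\}.\]
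This set has size less than $\gamma$ and is a continuous function of the later hats.

The $g_k$ win against the colouring $z^0$. So for some $k$, the $k$-th term $m$ of the sequence $0,0',0'',\dots$ satisfies $\xi_m\in g_k(z^{m'})$. For $i=i_m$ we have $k\leq m\leq i$, $m'=i+1$ and $N_m\leq N_{i+1}$. Hence logician $i$ is right.
\end{proof}

\subsection{Proof of Theorem \ref{thm:po}}

\begin{proof}
If $\kappa<\gamma$, anybody can guess all colours. Suppose (ii) holds. We may discard all logicians outside an increasing sequence, so let $\mathbb P=(\omega,\leq)$. If $\kappa\leq\gamma$, logician $n$ guesses all colours up to and including $x_{n+1}$. This wins, as $x$ cannot be strictly decreasing. For larger $\kappa$, run the induction of Proposition \ref{prop:win} with Lemma \ref{lem:line} in place of Lemma \ref{lem:rows}.

Conversely, suppose that $\kappa\geq\gamma$ and (ii) fails, and fix a strategy. We argue as in \cite{LW}. If $\mathbb P$ has no infinite increasing sequence, its reverse order is well-founded, and we can recursively give each logician a colour outside their guess.

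If $\gamma$ is finite, we may assume $\kappa=\gamma$. Any finite set of logicians can be made wrong by recolouring its members from the top down. So the closed sets $\{h\mid h(p)\notin f_p(h)\}$ have the finite intersection property in the compact space $\kappa^{\mathbb P}$, and some $h$ lies in all of them.

In the remaining case, $\gamma$ is infinite and $(\gamma,\kappa]$ contains a strongly MInA cardinal. By Proposition \ref{prop:lose}(ii), the logicians then lose even with unrestricted vision.
\end{proof}

\end{document}
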